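# One Prior for Every Parameter and Every Sample Size: Bayes Can Be CODA on Compact Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider i.i.d. models that are compact in total variation, and show that a rate attained uniformly by some estimator is attained uniformly by the posterior of some prior. The prior does not depend on the sample size, no parameter value is excluded, no logarithmic factor is lost, and one prior serves countably many loss functions. We illustrate the result with stratified sampling and with functionals of white noise. Ritov, Bickel, Gamst and Kleijn stated a similar conclusion for an arbitrary prior, outside a null set. We show that their statement needs correction: for an arbitrary prior, the sharp almost sure rate is $\sqrt{\log\log n/n}$ rather than $n^{-1/2}$. Compactness cannot be dropped from our theorem, unless the prior may depend on $n$.

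## 1. Introduction

We ask whether a posterior distribution can always converge as fast as the best estimator. Ritov, Bickel, Gamst and Kleijn (2014), henceforth RBGK, give several examples in which natural priors do not, and conclude that Bayesian analysis is not curse of dimensionality appropriate (CODA). They also offer two positive results. Their Theorem 7.1, a version of the theorem of Doob (1949), asserts that if an estimator converges uniformly at some rate, then so does every posterior, on a set of prior probability one. Their Theorem 7.2 produces nearly minimax Bayes procedures in totally bounded models with bounded Lipschitz loss. The first result leaves a null set, which may be very large. The second uses a new prior for each $n$, and controls a point estimator but not the posterior.

We remove both limitations. In a compact model, uniform convergence of an estimator is *equivalent* to uniform convergence, on the whole parameter space, of the posterior of one fixed prior. Nothing is assumed about the growth of the entropy, about likelihood ratios, or about how the loss relates to the Hellinger distance.

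The standard theory of posterior rates (Ghosal, Ghosh and van der Vaart, 2000) is suited to losses of Hellinger type. Other losses have mostly been handled for particular models and priors; see Giné and Nickl (2011) and Castillo (2014). Kleijn (2021) gives general sufficient conditions on a given prior. Maleki et al. (2026, Section 6.4) describe a theory for such losses as a major open problem; our result concerns its existence aspect. The closest general result we know is that of Hoffmann, Rousseau and Schmidt-Hieber (2015). They ask for a generic construction of a prior with a minimax posterior. Their Theorem 4.1 gives one that depends on $n$, under conditions on the likelihood ratios across a partition of a finite sieve. They also treat adaptation, which we do not.

Two ideas come from elsewhere. Müller and Norets (2016) found priors by a fixed point argument, in order to give credible sets frequentist coverage in one fixed experiment; see also Duanmu, Roy and Smith (2023). Our difficulty is to satisfy the constraints of all sample sizes at once. Here our guide was the theorem of Vol'berg and Konyagin (1987), that every compact doubling metric space carries a measure which is doubling at all points and all scales. Our models need not be doubling, and our proof is different. Its main step resembles the local lemma of Erdős and Lovász (1975) and the existence of slow points of Brownian motion (Kahane, 1985).

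Sections 2 and 3 revisit two examples of RBGK. Section 4 contains the main result, Theorem 4.1, and examines its assumptions. Section 5 concerns arbitrary priors, and Section 6 is a summary. All proofs are in the Appendix.

Throughout, $X^n=(X_1,\dots,X_n)$ is an i.i.d. sample from $P_\beta$, $\beta\in\mathcal B$. The model is *compact* if $\mathcal B$ is a compact metric space and $\beta\mapsto P_\beta$ is continuous in total variation. Such a model is dominated by a probability measure $\lambda$, and we fix jointly measurable densities $p_\beta$. For a prior $\pi$, put $p^n_\beta=\prod_{i\le n}p_\beta(X_i)$ and $p_\pi^n=\int p_\beta^n\,d\pi$. The posterior is $\pi_n(d\beta')=p^n_{\beta'}\pi(d\beta')/p^n_\pi$. We say that $\pi$ *dominates the model* if $P_\beta(p^n_\pi>0)=1$ for all $\beta$ and $n$, so that the posterior is always well defined. The joint law of the parameter and the data is $P_\pi$. The true parameter is $\beta$, and $\beta'$ is the variable of integration.

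## 2. Stratified Random Sampling

In the model of Robins and Ritov (1997), an observation is $(X,R,RY)$, with $X$ uniform on $[0,1]^D$. Given $X$, the variables $R$ and $Y$ are independent and Bernoulli, with means $g(X)$ and $\beta(X)$. The function $g\ge\kappa>0$ is known, and $\theta(\beta)=\int\beta$ is to be estimated.

RBGK construct a prior that imitates the Horvitz–Thompson estimator. They note that the uniformity of its convergence is unclear, and that it fails for other features of $\beta$. Both defects can be avoided.

**Proposition 2.1.** *There is an absolute constant $c$ with the following property. For every $D$, every $g\ge \kappa$, and every $L_2$-compact set $\mathcal B$ of functions with values in $[0,1]$, there is a prior on $\mathcal B$ such that*
$$\sup_{\beta\in\mathcal B}\mathsf E_\beta\int\big(\theta(\beta')-\theta(\beta)\big)^2\pi_n(d\beta')\le \frac{c}{\kappa^2n}\qquad\text{for all }n.$$
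*If $\mathcal B$ is a Hölder ball of order $\eta\in(0,1]$, the prior can be chosen so that also*
$$\sup_{\beta\in\mathcal B}\mathsf E_\beta\int\|\beta'-\beta\|_2^2\,\pi_n(d\beta')=O\big(n^{-2\eta/(2\eta+D)}\big).$$

The first bound involves neither the dimension nor the smoothness. The prior does depend on $g$, as the arguments of RBGK lead one to expect.

## 3. The White Noise Model

Let one observation be a sequence of independent $N(\beta_l,1)$ variables, $l\ge1$. The mean of $n$ observations is sufficient, and follows the white noise model with noise level $n^{-1/2}$. Let $\mathcal B_\alpha=\{\beta:|\beta_l|\le l^{-\alpha}\text{ for all }l\}$, where $\alpha>1/2$.

To estimate $\beta$ together with one linear functional, RBGK use a prior that is not supported on $\mathcal B_\alpha$. For $\|\beta\|^2$ they use another such prior. A single prior on $\mathcal B_\alpha$ attains all these rates.

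**Proposition 3.1.** *Given $g_1,g_2,\ldots\in\ell_2$, there are a prior on $\mathcal B_\alpha$ and constants $c_0,c_1,\ldots$ such that, for all $n$, $i\geq 1$ and $\beta\in\mathcal B_\alpha$,*
$$\mathsf E_\beta\int\|\beta'-\beta\|^2\pi_n(d\beta')\le c_0n^{-(2\alpha-1)/(2\alpha)},\qquad \mathsf E_\beta\int\langle g_i,\beta'-\beta\rangle^2\pi_n(d\beta')\le \frac{c_i}n .$$
*If $\alpha\ge3/4$, the prior can be chosen so that also $\mathsf E_\beta\int(\|\beta'\|^2-\|\beta\|^2)^2\pi_n(d\beta')\le c_0/n$.*

This does not conflict with Theorem 4.3 of RBGK, where the unfavorable functional is selected after the prior.

## 4. Some Prior Is Good at Every Parameter

Let $d_n$ be semi-metrics on $\mathcal B$, normalized to the sample size. An estimator $\tilde\beta_n$ is *uniformly $d_n$ consistent* if
$$\lim_{M\to\infty}\limsup_n\sup_{\beta\in\mathcal B}P_\beta\big(d_n(\tilde\beta_n,\beta)>M\big)=0 .$$
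The posterior is uniformly $d_n$ consistent if the same holds with $\mathsf E_\beta\pi_n\{\beta':d_n(\beta',\beta)>M\}$ in place of the probability.

The sequence $(d_n)$ is *regular* if each $d_n$ is continuous and, for some $K$, we have $d_n\le Kd_m$ whenever $m\le n\le2m$. An example is $\sqrt n\,|\theta(\beta)-\theta(\beta')|$ with $\theta$ continuous. Any other power of $n$, with or without logarithmic factors, may replace $\sqrt n$.

**Theorem 4.1.** *Let the model be compact, and let $(d_n^1),(d_n^2),\ldots$ be regular sequences of semi-metrics. The following are equivalent.*

*(a) For each $i$ there is a uniformly $d_n^i$ consistent estimator.*

*(b) There is one prior, which dominates the model and does not depend on $n$ or $i$, whose posterior is uniformly $d^i_n$ consistent on all of $\mathcal B$ for every $i$.*

The estimators in (a) may differ from one loss to another. The theorem follows from an inequality that does not mention estimation. Call $L(x,\beta)$ a *discrepancy* if it is a finite or countable sum of nonnegative functions, each measurable in $x$ and continuous in $\beta$.

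**Theorem 4.2.** *For each $q>1$ there is a constant $C_q$, depending only on $q$, with the following property. Let the model be compact, and let $L_0,L_1,\ldots$ be discrepancies with*
$$\mathsf E_\beta L_j(X^{2^j},\beta)^q\le1\qquad\text{for all }j\text{ and }\beta .$$
*Then there is a prior, dominating the model, such that*
$$\mathsf E_\beta\max_{2^j\le n<2^{j+1}}\int L_j(X^{2^j},\beta')\,\pi_n(d\beta')\le C_q\qquad\text{for all }j\text{ and }\beta. \tag{1}$$

If $\beta$ is averaged over the prior, (1) holds for every prior, by Doob's maximal inequality. The point is that it holds at each $\beta$. The proof shows that every prior has a point in its support that is good for all sample sizes. A fixed point argument then yields a prior for which all points are good.

The restriction $q>1$ is needed, even if the maximum in (1) is replaced by its first term. In the model $N(\beta,1)$, $\beta\in[0,1]$, take $L_j=p^{2^j}_{b_j}/p_\beta^{2^j}$, which has mean one. Let $(b_j)$ take each of infinitely many values infinitely often. The posterior mean of $L_j$ at $n=2^j$ is $p_{b_j}^n/p_\pi^n$. Under $P_b$, the ratio $p^n_\pi/p_b^n$ tends to $\pi\{b\}$ in probability. By Fatou's lemma, (1) would therefore force infinitely many atoms of mass at least $1/C_1$.

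Theorem 4.2 also controls risks.

**Corollary 4.3.** *Let the model be compact and $q>1$. For $i=1,2,\ldots$, let $\theta_i$ map $\mathcal B$ continuously into a separable metric space with metric $\rho_i$, and let $s_i>0$. Let the rates $\varepsilon_{i,n}>0$ satisfy $\varepsilon_{i,m}\le K_i\varepsilon_{i,n}$ for $m\le n\le2m$. Suppose there are estimators with*
$$\sup_\beta \mathsf E_\beta\,\rho_i\big(\hat\theta_{i,n},\theta_i(\beta)\big)^{qs_i}\le\varepsilon_{i,n}^{qs_i}\qquad\text{for all }i,n.$$
*Then there is one prior such that, for all $i$, $n$ and $\beta$,*
$$\mathsf E_\beta\int\rho_i\big(\theta_i(\beta'),\theta_i(\beta)\big)^{s_i}\pi_n(d\beta')\le(2K_i)^{s_i}(1+2^iC_q)\,\varepsilon_{i,n}^{s_i}. \tag{2}$$
*Every Bayes estimator for the loss $\rho_i^{s_i}$ has risk at most $2^{s_i+1}$ times this bound.*

After their Corollary 7.3, RBGK remark that they have not shown the existence of a prior under which the Bayes estimators for two losses each attain their own rate. Corollary 4.3 gives one, for countably many losses of the above form and for all $n$ at once.

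### 4.1 The Role of Compactness

Neither completeness nor total boundedness can be omitted from Theorem 4.1. The first example below is a statistical counterpart of the incomplete spaces that carry no doubling measure (Saksman, 1999).

**Proposition 4.4.** *There are two countable models, one totally bounded and one complete in total variation, with the following properties. Each has a real parameter $\theta$ and an estimator with $\sqrt n(\hat\theta_n-\theta)\sim N(0,1)$. Yet, for every prior and every $M>0$,*
$$\sup_\beta\mathsf E_\beta\pi_n\big\{\sqrt n\,|\theta(\beta')-\theta(\beta)|>M\big\}\to1 .$$

The obstruction disappears if the prior may change with $n$.

**Proposition 4.5.** *Let $\{P_\beta\}$ be any dominated experiment with observation $X$. Let $L(\cdot,\beta)\ge0$ be measurable, with $\mathsf E_\beta L(X,\beta)^2\le1$ for all $\beta$. Then there is a discrete prior, whose posterior $\pi_X$ is defined $P_\beta$-a.s. for every $\beta$, such that*
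$$\sup_\beta\mathsf E_\beta\Big(\int L(X,\beta')\,\pi_X(d\beta')\Big)^2\le8 .$$

Using this proposition in the proof of Corollary 4.3 gives (2), with $q=2$, $K_i=1$ and $3$ in place of $C_q$, for priors that depend on $n$. This version requires no compactness, continuity or independence.

## 5. Doob's Theorem for an Arbitrary Prior

We now describe what remains true when the prior is given in advance.

**Theorem 5.1.**

*(a) Let the model be compact and $(d_n)$ regular, and suppose there is a uniformly $d_n$ consistent estimator. Then every prior has a point $\beta$ in its support at which*
$$\lim_{M\to\infty}\limsup_n\mathsf E_\beta\pi_n\{d_n(\beta',\beta)>M\}=0.$$

*(b) In any model with jointly measurable densities, suppose a measurable real parameter $\theta$ has a uniformly $\sqrt n$-consistent estimator. Then there is a $C$ such that, for every prior $\pi$ and $\pi$-almost every $\beta$,*
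$$\pi_n\Big\{|\theta(\beta')-\theta(\beta)|>C\sqrt{\log\log n/n}\Big\}\to0\qquad P_\beta\text{-a.s.}$$

*(c) In the model $N(\beta,1)$, $\beta\in[0,1]$, there is a prior such that, for $\pi$-almost every $\beta$,*
$$\limsup_n\mathsf E_\beta\pi_n\Big\{|\beta'-\beta|>\tfrac13\sqrt{\log\log n/n}\Big\}=1 .$$

Part (b) is a routine argument, and part (c) shows that it is sharp. Part (c) also shows that Theorem 7.1 of RBGK is false as stated, even without its claim of uniformity. In their proof, Lemma B.1 supplies a subsequence of bad sample sizes that depends on the parameter. Lemma B.2 needs a sample size common to a set of parameters of fixed positive prior mass.

## 6. Summary

The existence of a good estimator has three consequences for Bayesian procedures.

1. In a compact model, some fixed prior attains the rate of the estimator at every parameter, and does so for countably many losses together.
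2. In a general dominated model, priors depending on $n$ attain the rate, while a fixed prior may not.
3. An arbitrary prior can miss the rate $n^{-1/2}$ at almost every parameter, by a factor of order $\sqrt{\log\log n}$ and no more.

The prior in Theorem 4.1 is not explicit, and it depends on the model and the losses. We have not shown that it is efficient or adaptive. The warnings of RBGK about priors chosen for convenience therefore stand. In compact models, however, a loss of rate on a countable list of problems specified in advance can always be avoided by the choice of prior.

## Appendix: Proofs

**Proof of Theorem 4.2.** Put
$$r=\frac{1+q}2,\qquad\gamma=1-\frac rq,\qquad w=(8e)^{1/(r-1)},\qquad v=2w .$$
Thus $w>1$ and $w^r=4ev$. Let $h$ be the least integer for which $A=2^h\ge4v^2$. Put $n_k=A^k$ and $t_m=Tw^m$, where $T\ge1$ depends only on $q$ and is chosen in Lemma A.3.

For a prior $\pi$ and integers $k,m\ge0$, let $E_{k,m}(\pi)$ be the event that either
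$$p_\pi^{n_{k+1}}<2^{-k}t_m^{-r}, \tag{3}$$
or, for some $j,n$ with $kh\le j<(k+1)h$ and $2^j\le n<2^{j+1}$,
$$\int L_j(X^{2^j},\beta')\,p^n_{\beta'}\,\pi(d\beta')>t_m\,p_\pi^n . \tag{4}$$
This event depends only on $X^{n_{k+1}}$. Say that $\beta$ is *$J$-good for $\pi$* if
$$P_\beta\big(E_{k,m}(\pi)\big)\le8v^{-m}\qquad\text{whenever }k+m\le J .$$
Let $\mathcal K(\beta,J)$ be the set of priors for which $\beta$ is $J$-good.

Three lemmas are proved below. By Lemma A.1, $\mathcal K(\beta,J)$ is weakly closed. By Lemma A.3, every prior gives positive mass to its $J$-good points.

Fix $J$ and distinct points $\beta_1,\dots,\beta_N$. Every $\pi$ in the simplex of priors on these points belongs to $\mathcal K(\beta_i,J)$ for some $i$ with $\pi\{\beta_i\}>0$. The lemma of Knaster, Kuratowski and Mazurkiewicz (1929) states that closed sets with this covering property have a common point. Since $\mathcal K(\beta,J)$ decreases in $J$, the family of all these sets has the finite intersection property. The set of priors on $\mathcal B$ is weakly compact, so some $\pi$ belongs to all of them.

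Now let $\beta$ be $J$-good for $\pi$ for every $J$. If $n\le n_{k+1}$ and $p_\pi^n=0$, then $p_\pi^{n_{k+1}}=0$, so (3) holds for every $m$. Hence $P_\beta(p^n_\pi=0)=0$. If $Y$ denotes the maximum in (1), then (4) gives $P_\beta(Y>t_m)\le8v^{-m}$. Therefore
$$\mathsf E_\beta Y\le T+\sum_{m\ge0}Tw^{m+1}\cdot8(2w)^{-m}=T(1+16w)=:C_q .\qquad\square$$

**Lemma A.1.** *The map $\pi\mapsto P_\beta(E_{k,m}(\pi))$ is weakly lower semicontinuous.*

*Proof.* If $\phi:\mathcal B\to L_1(\lambda^n)$ is continuous, then $\pi\mapsto\int\phi\,d\pi$ is continuous from the weak topology to $L_1(\lambda^n)$. Indeed, a partition of unity approximates $\phi$ uniformly by finite sums $\sum_l\psi_l(\beta')\phi(\beta_l)$, with continuous real $\psi_l$.

Write $L_j$ as the increasing limit of bounded functions $L_{j,c}$, $c=1,2,\ldots$, that are continuous in the parameter. The preceding remark applies to $p^n_{\beta'}$ and, by dominated convergence, to $L_{j,c}(\cdot,\beta')p_{\beta'}^n$.

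Let $\pi^{(l)}\to\pi$ weakly. Every subsequence has a further subsequence along which all these countably many integrals converge almost everywhere. The inequalities (3) and (4) are strict, and (4) implies the same inequality with some $L_{j,c}$ in place of $L_j$. Thus almost every point of $E_{k,m}(\pi)$ eventually belongs to $E_{k,m}(\pi^{(l)})$ along this subsequence. Fatou's lemma completes the proof. $\square$

In the next two lemmas $\pi$ is an arbitrary fixed prior, and $E_{k,m}=E_{k,m}(\pi)$.

**Lemma A.2.** *If the event $S$ depends only on $X^{n_k}$, then*
$$P_\pi(S\cap E_{k,m})\le t_m^{-r}\Big(h\int P_\beta(S)^\gamma\,\pi(d\beta)+2^{-k}\Big).$$

*Proof.* The event (3) has $P_\pi$-probability at most $2^{-k}t_m^{-r}$, because $\lambda$ is a probability measure.

Fix one of the $h$ values of $j$ in (4), and note that $2^j\ge n_k$. Under $P_\pi$,
$$M_n=\mathbf 1_S\int L_j(X^{2^j},\beta')\,\pi_n(d\beta'),\qquad n\ge2^j,$$
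is the martingale of conditional expectations of $\mathbf 1_SL_j(X^{2^j},\beta)$. Doob's inequality, followed by Hölder's inequality under each $P_\beta$, gives
$$P_\pi\big(\sup_nM_n>t_m\big)\le t_m^{-r}\int\mathsf E_\beta\big(\mathbf 1_SL_j^r\big)\,\pi(d\beta)\le t_m^{-r}\int P_\beta(S)^\gamma\,\pi(d\beta).$$
Sum over $j$. $\square$

**Lemma A.3.** *For a suitable $T$, depending only on $q$, the $J$-good points have $\pi$-mass at least $2^{-J-1}$, for every $J\ge0$.*

*Proof.* Put $f_{k,m}(\beta)=P_\beta(E_{k,m})$ and $b_k=\sum_{m=0}^kv^mf_{k-m,m}$. We shall choose numbers $a_k\in[1,4]$ and define functions on $\mathcal B$ by
$$F_0=0,\qquad F_{k+1}=(2F_k+b_k-a_k)^+ . \tag{5}$$
Whatever the choice,
$$F_{k+1}\le4\quad\Longrightarrow\quad F_k\le4\ \text{ and }\ b_k\le8 . \tag{6}$$
Hence every zero of $F_{J+1}$ is $J$-good. Let $Z_k=\pi(F_k=0)$. It suffices to arrange that
$$\pi(F_k\le u)\le e^uZ_k\ \text{ for all }u\ge0,\qquad\text{and}\qquad Z_k\ge Z_{k-1}/2\ \text{ if }k\ge1. \tag{7}$$
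This holds for $k=0$, with $Z_0=1$. Suppose $a_0,\ldots,a_{k-1}$ have been chosen so that (7) holds up to index $k$.

*Step 1: for $i\le k$, the value $F_i(\beta)$ can be estimated from $X^{n_i}$.* For $0\le m\le l<i$, split $X^{n_i}$ into $N_{l,m}=A^{i-1-l+m}$ blocks of length $n_{l-m+1}$. Let $\hat f_{l-m,m}$ be the fraction of these blocks that lie in $E_{l-m,m}$. Define $\hat F_i$ by (5), with the same $a_l$ and with these fractions in place of the probabilities.

Put $\xi_{l,m}=N_{l,m}^{1/2}\big(\hat f_{l-m,m}-f_{l-m,m}(\beta)\big)$. The positive part is 1-Lipschitz, so
$$|\hat F_i-F_i(\beta)|\le\sum_{l<i}\sum_{m\le l}\Big(\frac2{\sqrt A}\Big)^{i-1-l}\Big(\frac v{\sqrt A}\Big)^m|\xi_{l,m}| .$$
The coefficients sum to at most $4$, since $\sqrt A\ge2v\ge4$. Hoeffding's lemma gives $\mathsf E_\beta e^{s|\xi_{l,m}|}\le2e^{s^2/8}$ for $s\ge0$. By convexity of the exponential, $\mathsf E_\beta e^{s|\hat F_i-F_i(\beta)|}\le2e^{2s^2}$; no independence among the $\xi_{l,m}$ is needed. Taking $s=u/4$, we obtain
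$$P_\beta\big(|\hat F_i-F_i(\beta)|>u\big)\le2e^{-u^2/8}\qquad\text{for all }\beta\text{ and }u\ge0. \tag{8}$$

*Step 2: for $i\le k$ and $m\ge0$,*
$$\int_{\{F_i\le4\}}f_{i,m}\,d\pi\le\tfrac14(4v)^{-m}Z_i . \tag{9}$$
Choose $u_0>0$ with $e^{u_0/4}\ge4v$ and $2e^{4-u_0^2/8}\le1/8$. Let $u=u_0+m$ and $S=\{\hat F_i\le4+u\}$. By (7) and (8),
$$\int_{\{F_i\le4\}}P_\beta(S^c)\,d\pi\le2e^{-u^2/8}e^4Z_i\le\tfrac18(4v)^{-m}Z_i . \tag{10}$$

Next, partition $\mathcal B$ into $\{F_i\le5+u\}$ and the sets $\{4+u+l<F_i\le5+u+l\}$, $l\ge1$. Give the first set the index $l=0$. The $l$th set has mass at most $e^{5+u+l}Z_i$ by (7), and on it $P_\beta(S)^\gamma\le2e^{-\gamma l^2/8}$ by (8). Consequently
$$\int P_\beta(S)^\gamma\,d\pi\le c_\gamma e^uZ_i,\qquad c_\gamma=2e^5\sum_{l\ge0}e^{l-\gamma l^2/8}.$$
Also $2^{-i}\le Z_i$, by (7). Since $w^r=4ev$, Lemma A.2 gives
$$P_\pi(S\cap E_{i,m})\le T^{-r}\big(hc_\gamma e^{u_0}+1\big)(4v)^{-m}Z_i .$$
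Define $T$ by $T^r=8(hc_\gamma e^{u_0}+1)$. The constants $h$, $c_\gamma$ and $u_0$ depend only on $q$, and not on $T$. Adding (10) to the last bound proves (9).

*Step 3: the choice of $a_k$.* For $m\le k$, (6) gives $\{F_k=0\}\subset\{F_{k-m}\le4\}$, and (7) gives $Z_{k-m}\le2^mZ_k$. By (9),
$$\int_{\{F_k=0\}}b_k\,d\pi\le\sum_{m=0}^kv^m\cdot\tfrac14(4v)^{-m}\cdot2^mZ_k\le Z_k/2 .$$
Let $H(u)=\pi(2F_k+b_k\le u)$. Markov's inequality on $\{F_k=0\}$ and (7) yield
$$H(1)\ge Z_k/2,\qquad H(u)\le\pi(F_k\le u/2)\le e^{u/2}Z_k .$$
The function $e^{-u}H(u)$ is upper semicontinuous and vanishes at infinity. Let $a_k$ maximize it on $[1,\infty)$. Then
$$e^{-1}Z_k/2\le e^{-a_k}H(a_k)\le e^{-a_k/2}Z_k ,$$
so $a_k\le2+2\log2<4$. Finally, $Z_{k+1}=H(a_k)\ge Z_k/2$, and maximality gives
$$\pi(F_{k+1}\le u)=H(a_k+u)\le e^uH(a_k)=e^uZ_{k+1}\qquad\text{for }u\ge0 .$$
This is (7) at index $k+1$. $\square$

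**Proof of Theorem 4.1.** Assume (a), with estimators $\tilde\beta^i_n$. Each $d^i_n$ is bounded, so finitely many values of $n$ do not affect the limit in $M$. Thus
$$\tau_i(M)=\sup_{n,\beta}P_\beta\big(d_n^i(\tilde\beta_n^i,\beta)>M\big)\to0\qquad\text{as }M\to\infty.$$
Choose $M_{i,l}\uparrow\infty$ with $\tau_i(M_{i,l})\le4^{-l}$, and let $\phi_i(t)=\sum_{l\ge1}\min\{(t-M_{i,l})^+,1\}$. This function is continuous, nondecreasing and unbounded. By Minkowski's inequality,
$$L_j=\sum_{i\ge1}2^{-i}\phi_i\big(d^i_{2^j}(\tilde\beta^i_{2^j},\beta)\big)$$
satisfies $\mathsf E_\beta L_j^2\le1$. Take the prior of Theorem 4.2, with $q=2$.

Let $K_i$ be the regularity constant of $(d^i_n)$, and let $2^j\le n<2^{j+1}$. If $d_n^i(\beta',\beta)>2K_iM$, then one of $\beta,\beta'$ is at $d^i_{2^j}$-distance more than $M$ from $\tilde\beta^i_{2^j}$. Hence (1) gives
$$\mathsf E_\beta\pi_n\{d^i_n(\beta',\beta)>2K_iM\}\le\tau_i(M)+2^iC_2/\phi_i(M). \tag{11}$$
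The right side does not depend on $n$ or $\beta$, and tends to zero as $M\to\infty$. This proves (b).

The converse is the usual argument; compare Ghosal, Ghosh and van der Vaart (2000). Fix $i$ and omit it from the notation. For $b$ in a fixed countable dense set, let $R_b=\inf\{t:\pi_n(d_n(\cdot,b)\le t)>1/2\}$. Let $\tilde\beta_n$ be the first $b$ with $R_b<1+\inf_{b'}R_{b'}$. If the ball of radius $M$ about $\beta$ has posterior mass above $1/2$, then so does the ball of radius $M+1$ about $\tilde\beta_n$. The two balls then meet. Therefore
$$P_\beta\big(d_n(\tilde\beta_n,\beta)>2M+1\big)\le2\,\mathsf E_\beta\pi_n\{d_n(\beta',\beta)>M\}.\qquad\square$$

**Proof of Corollary 4.3.** Apply Theorem 4.2 to
$$L_j=\sum_{i\ge1}2^{-i}\Big(\rho_i\big(\hat\theta_{i,2^j},\theta_i(\beta)\big)\big/\varepsilon_{i,2^j}\Big)^{s_i},$$
whose $q$th moment is at most one by Minkowski's inequality. For $2^j\le n<2^{j+1}$, use the triangle inequality through $\hat\theta_{i,2^j}$, the bound $(a+b)^s\le2^s(a^s+b^s)$, and $\varepsilon_{i,2^j}\le K_i\varepsilon_{i,n}$. This gives (2).

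For a Bayes estimator $\delta$, use the triangle inequality through $\theta_i(\beta')$ and integrate over the posterior. The posterior expected loss of $\delta$ is at most that of the action $\theta_i(\beta)$, which gives the factor $2^{s_i+1}$. $\square$

**Proof of Proposition 2.1.** The model is compact, since the total variation distance is $\int g|\beta-\beta'|$. The Horvitz–Thompson estimator is an unbiased mean of the variables $RY/g(X)\in[0,1/\kappa]$. Its fourth central moment is at most $\kappa^{-4}n^{-2}$. Corollary 4.3, with $\theta_1=\theta$, $q=s_1=2$ and $K_1=\sqrt2$, gives the first bound with $c=8(1+2C_2)$.

For a Hölder ball, divide the cube into $N\asymp n^{D/(2\eta+D)}$ equal cubes. Estimate $\beta$ by the sample mean of the functions $N\,(RY/g(X))\,\mathbf 1_{Q(X)}$, where $Q(X)$ is the cube containing $X$. These have $L_2$ norm at most $\sqrt N/\kappa$, and the bias has norm $O(N^{-\eta/D})$. A mean of $n$ i.i.d. centered Hilbert-valued variables of norm at most $b$ has fourth moment at most $3b^4/n^2$. The fourth moment of the error is therefore $O(n^{-4\eta/(2\eta+D)})$. Include $\theta_2(\beta)=\beta$ in Corollary 4.3. $\square$

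**Proof of Proposition 3.1.** The set $\mathcal B_\alpha$ is compact in $\ell_2$, and the total variation distance is at most $\|\beta-\beta'\|/2$. Let $\bar X$ be the sample mean.

Truncating $\bar X$ at the index $n^{1/(2\alpha)}$ estimates $\beta$ with squared risk $O(n^{-(2\alpha-1)/(2\alpha)})$. The estimator $\langle g_i,\bar X\rangle$ has squared risk $\|g_i\|^2/n$. The estimator $\sum_{l\le n}(\bar X_l^2-1/n)$ of $\|\beta\|^2$ has variance $O(1/n)$ and bias $O(n^{1-2\alpha})$, so its squared risk is $O(1/n)$ when $\alpha\ge3/4$. These bounds are uniform on $\mathcal B_\alpha$.

Each error is a Gaussian vector or a quadratic polynomial in Gaussian variables. Its fourth moment is thus at most an absolute constant times its squared second moment. Apply Corollary 4.3 with $q=s_i=2$. $\square$

**Proof of Proposition 4.4.** Let $Q=\mathbb Q\cap[0,1]$. The first model is $Y\sim N(\theta,1)$, $\theta\in Q$.

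In the second, $\mathcal B$ consists of the nonempty finite sequences with entries in $Q\times\mathbb N$, and $\theta(\beta)$ is the rational number in the last entry. An observation consists of independent variables $Y\sim N(\theta(\beta),1)$ and $V_b$, $b\in\mathcal B$. Here $V_b=1$ if $b$ is an initial segment of $\beta$, including $\beta$ itself. Otherwise $V_b$ is a fair coin. Distinct parameters are at total variation distance at least $1/2$, so this model is complete. In both models take $\hat\theta_n=\bar Y$.

Consider the second model. Any prior has an atom $\beta_0$; put $\theta_0=\theta(\beta_0)$. For large $n$, choose $\theta_n\in Q$ with $2M\le\sqrt n|\theta_n-\theta_0|\le3M$. The sequences $(\beta_0,(\theta_n,i))$, $i\in\mathbb N$, have disjoint sets of extensions. So one of them, $\beta_n$, has extensions (itself included) of total prior mass at most $4^{-n}$.

Let $U_n=\{\beta':\sqrt n|\theta(\beta')-\theta_n|\le M\}$. Then $\pi(U_n)\to0$, because $U_n\subset\{0<|\theta(\beta')-\theta_0|\le4M/\sqrt n\}$.

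Let $z_{\beta'}$ be the likelihood of the $V$-data relative to fair coins. Under $P_{\beta_n}$, we have $z_{\beta_0}=2^{n\ell}$, where $\ell$ is the length of $\beta_0$. Moreover $\mathsf E_{\beta_n}z_{\beta'}=2^{n\ell'}$, where $\ell'$ is the number of common initial segments of $\beta'$ and $\beta_n$. Thus $\mathsf E_{\beta_n}(z_{\beta'}/z_{\beta_0})$ equals $2^n$ if $\beta'$ extends $\beta_n$, and is at most $1$ otherwise. Now
$$\pi_n(U_n)\le\frac{e^{n(\bar Y-\theta_0)^2/2}}{\pi\{\beta_0\}}\int_{U_n}\frac{z_{\beta'}}{z_{\beta_0}}\,\pi(d\beta').$$
Under $P_{\beta_n}$, the first factor is bounded in probability, and the integral has mean at most $\pi(U_n)+2^{-n}$. Hence $\mathsf E_{\beta_n}\pi_n(U_n)\to0$.

For the first model, use the same argument with $\beta_n=\theta_n$ and $z\equiv1$. $\square$

**Proof of Proposition 4.5.** By Halmos and Savage (1949), there is a discrete prior $\pi^0$ whose marginal dominates every $P_\beta$. Let $\mathcal M$ be the set of discrete priors $\pi\ge\pi^0/2$. It is convex, and complete in the $\ell_1$ norm. On the set $\{p_{\pi^0}>0\}$ define
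$$\nu_\pi=\sum_{\beta'}\pi\{\beta'\}L(\cdot,\beta')p_{\beta'},\qquad\Phi(\pi)=\int\frac{\nu_\pi^2}{p_\pi}\,d\lambda .$$
By the Cauchy–Schwarz inequality, $0\le\Phi\le1$. The maps $\pi\mapsto\nu_\pi$ and $\pi\mapsto p_\pi$ are continuous into $L_1$, so $\Phi$ is lower semicontinuous by Fatou's lemma. The variational principle of Ekeland (1974), for lower semicontinuous functions bounded below on a complete metric space, gives $\pi\in\mathcal M$ with
$$\Phi(\pi')\ge\Phi(\pi)-\tfrac12\|\pi'-\pi\|_1\qquad\text{for all }\pi'\in\mathcal M .$$

Let $Y=\nu_\pi/p_\pi$ be the posterior mean of $L$. Fix $\beta$, and put $\sigma=(\pi^0+\delta_\beta)/2$, so that $\|\sigma-\pi\|_1\le1$. Take $\pi'=\pi+t(\sigma-\pi)$. The integrand of $\Phi(\pi')$ is convex in $t$. Its difference quotients therefore decrease as $t\downarrow0$, and the quotient at $t=1$ is integrable. Monotone convergence gives
$$\int\big(2Y\nu_\sigma-Y^2p_\sigma\big)\,d\lambda-\Phi(\pi)\ge-\tfrac12 .$$
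Since $2YL-Y^2=L^2-(Y-L)^2$, the integral is at most $1-\frac12\mathsf E_\beta(Y-L(X,\beta))^2$. It follows that $\mathsf E_\beta(Y-L(X,\beta))^2\le3$, and so $\mathsf E_\beta Y^2\le(1+\sqrt3)^2<8$. $\square$

**Proof of Theorem 5.1.** (a) Take the discrepancies from the proof of Theorem 4.1. The sets of $J$-good points in the support of $\pi$ decrease in $J$. They are closed, by continuity in total variation, and nonempty, by Lemma A.3. So they have a common point $\beta$. The last paragraph of the proof of Theorem 4.2 gives (1) at this $\beta$, and (11) follows.

(b) We use the median device of Nemirovsky and Yudin (1983). Choose $M$ so that $\sup_\beta P_\beta(\sqrt n|\hat\theta_n-\theta|>M)\le1/4$ for large $n$. From $X^{2^j}$, form $k_j=\lceil24\log j\rceil$ disjoint blocks of length $l_j=\lfloor2^j/k_j\rfloor$. Let $\bar\theta_j$ be a median of the estimates from these blocks, and put $\delta_j=M/\sqrt{l_j}$. For large $j$, Hoeffding's inequality gives
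$$\sup_\beta P_\beta\big(|\bar\theta_j-\theta(\beta)|>\delta_j\big)\le e^{-k_j/8}\le j^{-3}.$$
Doob's inequality then gives
$$P_\pi\Big(\sup_{n\ge2^j}\pi_n\{|\bar\theta_j-\theta(\beta')|>\delta_j\}>1/j\Big)\le j^{-2}.$$
By the Borel–Cantelli lemma, $P_\pi$-almost surely both events occur only finitely often. For large $j$ and $2^j\le n<2^{j+1}$, we have $2\delta_j\le C\sqrt{\log\log n/n}$, with $C$ depending only on $M$. The triangle inequality and Fubini's theorem finish the proof.

(c) Let $\pi$ be the law of $\sum_{k\ge1}\xi_k4^{-k}$, where the $\xi_k$ are independent Bernoulli variables with means $1/(k+1)$. For $\pi$-almost every $\beta$, infinitely many digits $\xi_k$ equal $1$. Fix such a $\beta$, let $k\to\infty$ through these indices, and put
$$\delta=4^{-k},\qquad n=\lfloor16^k(\log k)/2\rfloor .$$

Let $I$ be the set of support points whose first $k$ digits agree with those of $\beta$. Its diameter is $\delta/3$, and every other support point is at distance at least $2\delta/3$ from $\beta$. The restriction of $\pi$ to $I-\delta$ is $k$ times the translate of its restriction to $I$.

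Since $n\delta^2\to\infty$, the event $|\bar X-\beta|\le\delta/6$ has $P_\beta$-probability tending to one. On this event, for every $\beta'\in I$,
$$\frac{p^n_{\beta'-\delta}}{p^n_{\beta'}}=\exp\big\{-n\delta(\bar X-\beta')-n\delta^2/2\big\}\ge e^{-n\delta^2}\ge k^{-1/2}.$$
Hence $\pi_n(I)\le k^{-1/2}\pi_n(I-\delta)\le k^{-1/2}$. Finally, $\frac13\sqrt{\log\log n/n}\sim\sqrt2\,\delta/3$, which is less than $2\delta/3$. So the posterior mass within that distance of $\beta$ tends to zero in probability along this subsequence. $\square$
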